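\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\FF{\mathcal{F}}
\def\EE{\mathcal{E}}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\renewcommand{\theenumi}{\alph{enumi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exel and Stacey crossed products]{When is an Exel crossed product\\ a Stacey crossed product?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
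An Huef and Raeburn proved that the relative Cuntz-Pimsner algebras of an Exel system are Stacey crossed products of their cores, provided the endomorphism is extendible and the transfer operator is unital. We find the exact range of this theorem. Its conclusion holds for an essential correspondence if and only if the correspondence has a unit vector, and for an Exel system with an extendible endomorphism if and only if the transfer operator has dense range. We also give necessary and sufficient conditions for a single relative Cuntz-Pimsner algebra to decompose in this way. Finally, we show that normalised Exel crossed products by arbitrary monoids are Stacey crossed products, and characterise the submonoids of groups for which the coefficient algebra is always the core.
\end{abstract}

\maketitle

\section{Introduction}

There are two popular ways to implement an endomorphism $\alpha$ of a $C^*$-algebra $A$ by an operator $V$. The crossed product of Stacey \cite{S}, which grew out of work of Cuntz and Paschke \cite{C,P}, uses an isometry satisfying $\pi(\alpha(a))=V\pi(a)V^*$. The crossed product of Exel \cite{E} depends also on a transfer operator $L$, and starts from the relations
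\[
V\pi(a)=\pi(\alpha(a))V\quad\text{and}\quad V^*\pi(a)V=\pi(L(a)).
\]
It is one of the relative Cuntz-Pimsner algebras $\OO(J,M_L)$ of a correspondence $M_L$ built from $\alpha$ and $L$ \cite{BR,BRV}. Both constructions have versions for semigroups \cite{ALNR,Lar}.

Extending a result of Exel \cite[Theorem~6.5]{E2}, an Huef and Raeburn showed that every $\OO(J,M_L)$ is the Stacey crossed product of its core by a corner endomorphism (\cite[Theorem~3.1]{aHR1}, published as \cite[Theorem~4.1]{aHR2}). They assumed that $\alpha$ and $L$ extend to $M(A)$ and that $\overline L(1)=1$. Kwa\'sniewski later showed that $L$ always extends, and developed Exel's crossed product with no assumptions on $\alpha$ and $L$ \cite{K2}. For finite graphs with sinks, where the usual isometry is only a partial isometry, he replaced the endomorphism of the core by an interaction \cite{K1}. More recently, Mukohara and Suzuki have decomposed the stabilised Cuntz-Pimsner algebra of a faithful, full and countably generated correspondence as a crossed product by an automorphism \cite{MuS}. These results do not say when a Stacey decomposition exists.

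Here we answer that question. We say that an algebra is \emph{of Stacey type} if it is isomorphic to a Stacey crossed product in such a way that the gauge action becomes the dual action. Our main results are as follows.
\begin{itemize}
\item The relative Cuntz-Pimsner algebras of an essential correspondence $X$ are all of Stacey type if and only if $X$ has a unit vector (Theorem~\ref{thm-unit}). For an Exel system with $\alpha$ extendible this happens exactly when $L$ has dense range, and when $L$ is surjective nothing need be assumed about $\alpha$ (Theorem~\ref{thm-Exel}). There is an Exel crossed product with $\alpha=\id$ and $L$ faithful which is not isomorphic to any Stacey crossed product (Example~\ref{ex-disc}).
\item For $\sigma$-unital $A$ and one prescribed ideal $J$, there are necessary and sufficient conditions on $(X,J)$ for $\OO(J,X)$ to be of Stacey type (Theorem~\ref{thm-fixedJ}), and for its stabilisation to be so (Theorem~\ref{thm-stable}).
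\item Every normalised Exel crossed product by a monoid is a Stacey crossed product by the same monoid (Theorem~\ref{thm-monoid} and Corollary~\ref{cor-monoid}). For a submonoid $P$ of a group, the coefficient algebra can always be taken to be the core if and only if $P$ has a property which we call unicoherence (Theorem~\ref{thm-core}). Left Ore monoids have this property, and a right-angled Artin monoid has it if and only if its graph is chordal (Proposition~\ref{prop-chordal}).
\end{itemize}
The criterion in Theorem~\ref{thm-fixedJ} involves only finitely many tensor powers of $X$ when $A$ is unital, but is harder to check in general. For monoids other than $\N$, we give only sufficient conditions on a product system for the implementing isometries to exist.

In \S\ref{sec-graphs} we apply our results to graph algebras, and find that column-finiteness of a graph with no sinks is neither necessary nor sufficient for a Stacey decomposition. The facts about monoids are collected in an appendix.

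\section{Stacey crossed products}

Let $\beta$ be an action of a monoid $P$ by endomorphisms of a $C^*$-algebra $B$. A \emph{Stacey-covariant representation} in a $C^*$-algebra $D$ is a pair $(\pi,W)$, where $\pi:B\to D$ is a nondegenerate homomorphism, $W$ is a representation of $P$ by isometries in $M(D)$, and $\pi(\beta_p(b))=W_p\pi(b)W_p^*$. The crossed product $B\times_\beta P$ is generated by the products $i_B(b)w_p$ for a universal pair $(i_B,w)$, and we write $\pi\times W$ for the homomorphism induced by $(\pi,W)$. Until \S\ref{sec-monoid} we take $P=\N$, so that the crossed product carries a dual action of $\T$ which fixes $i_B(B)$ and multiplies $w_1$ by $z$. By a \emph{corner endomorphism} we mean an injective endomorphism $\beta$ which has a strictly continuous extension $\overline\beta$ to $M(B)$ and has range $\overline\beta(1)B\overline\beta(1)$.

For a strongly continuous action $\gamma$ of $\T$ on $D$, we write $D_n=\{d:\gamma_z(d)=z^nd\}$ and call $D_0$ the \emph{core}. A multiplier $V$ has \emph{degree one} if $\overline\gamma_z(V)=zV$ for all $z$. Products of subspaces always denote closed linear spans.

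\begin{defn}
The pair $(D,\gamma)$ is \emph{of Stacey type} if there is an isomorphism of some $B\times_\beta\N$ onto $D$ which carries the dual action into $\gamma$.
\end{defn}

The following recognition principle goes back to Paschke \cite{P}, and is implicit in \cite{aHR1}.

\begin{prop}\label{prop-recog}
The pair $(D,\gamma)$ is of Stacey type if and only if $M(D)$ contains an isometry $V$ of degree one. For any such $V$, the map $\beta:=\Ad V|_{D_0}$ is a corner endomorphism with $\overline\beta(1)=VV^*$, and $\id\times V$ is an equivariant isomorphism of $D_0\times_\beta\N$ onto $D$.
\end{prop}

\begin{proof}
The isometry $w_1$ has degree one for the dual action, which gives necessity. Suppose that $V$ is given. Both $\Ad V$ and $\Ad V^*$ preserve $D_0$, so $\beta$ is an injective endomorphism with range $VV^*D_0VV^*$. An approximate identity $\{e_\lambda\}$ for $D_0$ is one for $D$. Thus $\beta(e_\lambda)\to VV^*$ strictly, and $(\id,V)$ is Stacey covariant. By \cite[Proposition~2.1]{aHR1}, $\pi\times V$ is injective whenever $\pi$ is injective and some action of $\T$ fixes the range of $\pi$ and gives $V$ degree one; hence $\id\times V$ is injective. It is surjective because $d=(dV^{*n})V^n$ for $d\in D_n$ and $n\geq0$, and these $d$ generate $D$.
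\end{proof}

Equivariance is what gives the definition its content. Indeed, if $S$ is the unilateral shift, then $1\otimes S$ has degree one for a suitable action on $D\otimes\K$, so every stable $C^*$-algebra is abstractly a Stacey crossed product.

\section{Relative Cuntz-Pimsner algebras of correspondences}\label{sec-corr}

Let $X$ be a correspondence over $A$ with left action $\phi:A\to\LL(X)$. We assume throughout that $X$ is \emph{essential}, that is, $A\cdot X=X$. We write $X^n$ for the $n$th tensor power of $X$, with $X^0=A$, and $\phi_n$ for the left action on $X^n$.

Our conventions for representations $(\psi,\pi)$ of $X$ are those of \cite{FR,FMR}. The Toeplitz algebra $\TT(X)$ is generated by a universal representation $(j_X,j_A)$. For an ideal $J\subset\phi^{-1}(\K(X))$, the relative Cuntz-Pimsner algebra $\OO(J,X)$ is the quotient of $\TT(X)$ by the ideal generated by
\[
\big\{j_A(a)-(j_X,j_A)^{(1)}(\phi(a)):a\in J\big\}.
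\]
We denote the quotient map by $Q$, and write $(k_X,k_A)=(Q\circ j_X,Q\circ j_A)$. The letter $J$ always denotes an ideal of this kind, and $\OO(J,X)$ always carries its gauge action $\gamma$. Since $X$ is essential, $j_A$ and $k_A$ are nondegenerate.

The Fock representation of $\TT(X)$ on $\FF=\bigoplus_{n\geq0}X^n$ is faithful \cite{Pim,FR} and nondegenerate, and we use it to view $M(\TT(X))$ as a subalgebra of $\LL(\FF)$. The space $\TT(X)_1$ is the closed span of the operators $j_X^{\otimes(m+1)}(x)j_X^{\otimes m}(y)^*$. Such an operator vanishes on $X^n$ for $n<m$, and acts as $\Theta_{x,y}\otimes1_{n-m}$ on $X^n$ for $n\geq m$. The generators of $\ker Q$ act as $a$ on $X^0$ and as $0$ on the other summands, so that $\ker Q=\K(\FF J)$ (see \cite[\S2]{MS}).

\begin{defn}
A \emph{unit vector} for $X$ is a linear map $u:A\to X$ such that $\langle u(a),u(b)\rangle=a^*b$ for all $a,b\in A$, and such that for each $a\in A$ there is an element $a\cdot u$ of $X$ satisfying $a\cdot u(b)=(a\cdot u)\cdot b$ for all $b\in A$.
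\end{defn}

Such a map is automatically $A$-linear. When $A$ has an identity, a unit vector amounts to an element $x=u(1)$ with $\langle x,x\rangle=1$; for example, the GNS correspondence of a unital completely positive map has the unit vector $1\otimes 1$. In general the second requirement says that each $\phi(a)u$ is compact, and this is a real restriction.

\begin{thm}\label{thm-unit}
For an essential correspondence $X$ over $A$, the following are equivalent:
\begin{enumerate}
\item $X$ has a unit vector;
\item $\OO(J,X)$ is of Stacey type for every $J$;
\item $\TT(X)$ is of Stacey type.
\end{enumerate}
If $u$ is a unit vector, then there is a unique isometry $V\in M(\OO(J,X))$ such that $Vk_A(a)=k_X(u(a))$. It implements a corner endomorphism $\beta$ of the core $C_J$ of $\OO(J,X)$, and $\id\times V$ is an isomorphism of $C_J\times_\beta\N$ onto $\OO(J,X)$.
\end{thm}

We construct $V$ separately, because the construction is used again in \S\ref{sec-monoid}. The argument is adapted from \cite[\S3]{F} and \cite[\S3]{aHR1}.

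\begin{lemma}\label{lem-V}
Suppose that $u$ is a unit vector for $X$, and that $(\psi,\pi)$ is a representation of $X$ in $D$ with $\pi$ nondegenerate. Then there is a unique $V\in M(D)$ such that $V\pi(a)=\psi(u(a))$ for $a\in A$. It is an isometry, and $\pi(a)V=\psi(a\cdot u)$.
\end{lemma}

\begin{proof}
Let $\{e_\lambda\}$ be an approximate identity for $A$. The net $\psi(u(e_\lambda))$ is bounded, and
\begin{align*}
\psi(u(e_\lambda))\pi(a)&=\psi(u(e_\lambda a))\to\psi(u(a)),\\
\pi(a)\psi(u(e_\lambda))&=\psi((a\cdot u)\cdot e_\lambda)\to\psi(a\cdot u).
\end{align*}
Since $\pi$ is nondegenerate, the net converges strictly to a multiplier $V$ satisfying both formulas, and the first formula determines $V$. Finally, $\pi(a)^*V^*V\pi(b)=\pi(\langle u(a),u(b)\rangle)=\pi(a^*b)$, so $V^*V=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unit}]
Given $u$, we apply Lemma~\ref{lem-V} to $(k_X,k_A)$. The resulting isometry has degree one by uniqueness, so Proposition~\ref{prop-recog} gives (b) and the last assertions. Taking $J=\{0\}$ shows that (b) implies (c).

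Suppose that (c) holds, and let $V\in M(\TT(X))$ be an isometry of degree one. For $a\in A$, both $Vj_A(a)$ and $j_A(a)V$ belong to $\TT(X)_1$. Our description of $\TT(X)_1$ shows that each of its elements restricts on $X^0=A$ to a map $b\mapsto x\cdot b$ with $x\in X$. Applied to $Vj_A(a)$, this shows that $V$ restricts to a map $u:A\to X$, which preserves inner products because $V$ is an isometry. Applied to $j_A(a)V$, it gives the element $a\cdot u$.
\end{proof}

\section{Exel crossed products}\label{sec-Exel}

Following \cite{K2}, we use the term \emph{Exel system} for any triple $(A,\alpha,L)$ in which $\alpha$ is an endomorphism of $A$ and $L:A\to A$ is a positive linear map satisfying $L(\alpha(a)b)=aL(b)$. The essential correspondence $M_L$ is densely spanned by the range of a linear map $q:A\to M_L$ such that
\[
a\cdot q(b)\cdot c=q(ab\alpha(c))\quad\text{and}\quad\langle q(a),q(b)\rangle=L(a^*b).
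\]
The Exel crossed product $A\rtimes_{\alpha,L}\N$ is $\OO(K_\alpha,M_L)$, where $K_\alpha=A\alpha(A)A\cap\phi^{-1}(\K(M_L))$ \cite{BR,BRV,K2}. We call the system \emph{normalised} if $L\circ\alpha=\id$. The systems in \cite{aHR1} are normalised and have $\alpha$ extendible.

\begin{thm}\label{thm-Exel}
Let $(A,\alpha,L)$ be an Exel system.
\begin{enumerate}
\item If $\alpha$ is extendible, then $\OO(J,M_L)$ is of Stacey type for every $J$ if and only if $L(A)$ is dense in $A$. The density is necessary for every $\alpha$.
\item If $L$ is surjective, then $\OO(J,M_L)$ is of Stacey type for every $J$, whether or not $\alpha$ is extendible.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm-unit}, we have to decide when $M_L$ has a unit vector. If it has one, then its inner products span a dense subspace of $A$, and hence $L(A)$ is dense.

Taking adjoints gives $L(b\alpha(a))=L(b)a$. Thus $L\circ\alpha$ is a positive $A$-bimodule map, and is multiplication by a positive central element $h$ of $M(A)$. For $b\geq0$ we have $a^*L(b)a=L(\alpha(a)^*b\alpha(a))\leq\|b\|a^*ha$ for all $a$, so
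\begin{equation}\label{eq-h}
0\leq L(b)\leq\|b\|h.
\end{equation}
Suppose that $L(A)$ is dense. By \eqref{eq-h}, $L(A)$ lies in the closure of the ideal $hA$, so $h^{1/2}A$ is dense in $A$. Since $\langle q(\alpha(a)),q(\alpha(b))\rangle=a^*hb$, there is an inner-product preserving map $u:A\to M_L$ such that $u(h^{1/2}a)=q(\alpha(a))$. It satisfies
\begin{equation}\label{eq-bu}
b\cdot u(h^{1/2}a)=q(b)\cdot a\quad\text{for $a,b\in A$.}
\end{equation}
We need to show that $b\cdot u$ exists for every $b$. The set $N$ of those $b$ for which it exists is a closed subspace of $A$, because $\|\phi(b)u\|\leq\|b\|$.

Suppose that $\alpha$ is extendible. Equation~\eqref{eq-bu} shows that $b\alpha(h^{1/2}c)\in N$ for all $b,c\in A$, with $b\alpha(h^{1/2}c)\cdot u=q(b)\cdot c$. Thus $N$ contains $A\alpha(A)$, and in particular $b\overline\alpha(1)=\lim_\lambda b\alpha(e_\lambda)$. Since $b-b\overline\alpha(1)$ annihilates the range of $u$, we have $N=A$. This proves (a).

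Suppose instead that $L$ is surjective. By the open mapping theorem there is $C>0$ such that every $a$ has the form $L(b)$ with $\|b\|\leq C\|a\|$. If $\rho$ is an irreducible representation of $A$, then $\overline\rho(h)$ is a scalar $t$, and \eqref{eq-h} gives $\|\rho(L(b))\|\leq4t\|b\|$ for all $b$. Thus $1=\|\rho\|\leq4Ct$. So $h$ is invertible, and \eqref{eq-bu} shows that $b\cdot u=q(b)\cdot h^{-1/2}$ exists. This proves (b).
\end{proof}

For a normalised system we have $h=1$ and $b\cdot u=q(b)$, so $V$ is the isometry of \cite[Theorem~3.1]{aHR1}. For general extendible $\alpha$, the proof shows that the normalisation used there is forced, up to rescaling by $h$. The next two examples show what can go wrong outside the range of the theorem.

\begin{example}\label{ex-disc}
Take $A=C([0,1])$, $\alpha=\id$ and $L(a)(t)=ta(t)$, and write $t$ also for the coordinate function. The map $q(a)\mapsto t^{1/2}a$ identifies $M_L$ with $C_0((0,1])$, and $K_\alpha=C_0((0,1])$. A unital representation $(\psi,\pi)$ is determined by $\pi$ and an operator $S=\psi(q(1))$ which commutes with $\pi(A)$ and satisfies $S^*S=\pi(t)$. Since $\phi(t)=\Theta_{q(1),q(1)}$ and $t$ generates $K_\alpha$, the representation factors through the crossed product exactly when $SS^*=\pi(t)$. Thus $A\rtimes_{\alpha,L}\N$ is universal for a normal contraction, and is $C(\mathbb D)$ for the closed disc $\mathbb D$.

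If $C(\mathbb D)$ were isomorphic to a Stacey crossed product, it would contain a unitary $V$ of degree one for some action $\gamma'$ of $\T$. Since $\mathbb D$ is contractible, $V=e^{if}$ with $f$ real and continuous. For $x\in\mathbb D$, the continuous function $z\mapsto i\gamma'_z(f)(x)-if(x)$ would then be a logarithm of $z$ on $\T$, which is impossible.
\end{example}

\begin{example}
Take $A=C_0((0,\infty))$, let $\alpha(a)(t)$ be $a(t-1)$ for $t>1$ and $0$ otherwise, and set $L(a)(t)=\min(t,1)a(t+1)$. Then $L$ has dense range, and $M_L$ is isomorphic to $A$ with the left action $(a\cdot x)(t)=a(t+1)x(t)$. An inner-product preserving map $u:A\to A$ is multiplication by a function of modulus one, and if $a(1)\neq0$, then $t\mapsto a(t+1)u(t)$ does not vanish at $0$. So there is no unit vector, and extendibility cannot be dropped from Theorem~\ref{thm-Exel}(a).
\end{example}

\section{Cuntz-Pimsner algebras for a prescribed ideal}\label{sec-fixedJ}

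An individual algebra $\OO(J,X)$ can be of Stacey type when $X$ has no unit vector. To say when, we describe $\TT(X)_1$ concretely. A \emph{weighted shift} is a bounded sequence $T=(T_n)_{n\geq0}$ with $T_n\in\LL(X^n,X^{n+1})$, viewed as an operator on $\FF$. We call $T$ \emph{tame} if $T_0$ and all the differences $T_n-T_{n-1}\otimes1$ are compact, and
\[
\sup_{n\geq m}\|T_n-T_m\otimes1_{n-m}\|\to0\quad\text{as $m\to\infty$.}
\]
The tame shifts form a closed subspace containing the spanning elements of $\TT(X)_1$. Conversely, a tame shift is the norm limit of the shifts $(T_0,\dots,T_m,T_m\otimes1,T_m\otimes1_2,\dots)$, and each of these is a finite sum of shifts $(0,\dots,0,K,K\otimes1,\dots)$ with $K$ compact. Thus $\TT(X)_1$ is exactly the space of tame shifts.

\begin{thm}\label{thm-fixedJ}
Let $X$ be an essential correspondence over a $\sigma$-unital algebra $A$, and fix $J$.
\begin{enumerate}
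\item $\OO(J,X)$ is of Stacey type if and only if there is a weighted shift $T$ such that, for each $a\in A$, the shifts $j_A(a)T$ and $Tj_A(a)$ are tame, and the operators $(T_n^*T_n-1)\phi_n(a)$ belong to $\K(X^nJ)$ and tend to $0$ in norm.
\item If $A$ is unital, then $\OO(J,X)$ is of Stacey type if and only if there are $m\geq0$ and $T_n\in\LL(X^n,X^{n+1})$ for $0\leq n\leq m$ such that $T_0$ and the $T_n-T_{n-1}\otimes1$ are compact, $T_n^*T_n-1\in\K(X^nJ)$ for $n<m$, and $T_m^*T_m=1$.
\item If $A$ is unital and $J=A$, then $\OO(J,X)$ is of Stacey type if and only if, for some $m\geq0$, the right Hilbert module $X^m$ is isomorphic to an orthogonal summand of $X^{m+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $j_A$ is nondegenerate, the tameness conditions in (a) say that $T$ is a multiplier of $\TT(X)$ of degree one. The remaining conditions say that $(T^*T-1)j_A(a)\in\K(\FF J)$ for all $a$, or equivalently that $\overline Q(T)$ is an isometry. So they are sufficient by Proposition~\ref{prop-recog}. Conversely, let $V\in M(\OO(J,X))$ be an isometry of degree one. A surjection of $\sigma$-unital $C^*$-algebras induces a surjection of multiplier algebras \cite[Proposition~6.8]{Lan}, so $V=\overline Q(T')$ for some $T'$. The strict integral $T=\int_\T z^{-1}\overline\gamma_z(T')\,dz$ has degree one and satisfies $\overline Q(T)=V$. This proves (a).

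Suppose that $A$ is unital. If $T_0,\dots,T_m$ are as in (b), then setting $T_n=T_m\otimes1_{n-m}$ for $n>m$ gives a shift as in (a). Conversely, if $T$ is as in (a), then $T$ is tame, each $T_n^*T_n-1$ is in $\K(X^nJ)$, and $\|T_m^*T_m-1\|<1$ for some $m$. The isometry $T_m(T_m^*T_m)^{-1/2}$ differs from $T_m$ by a compact operator, because $T_m^*T_m-1$ is compact. Using it in place of $T_m$ gives (b).

If also $J=A$, then the identity operator on each $X^n$ is compact. So the only condition left in (b) is that $T_m$ is an adjointable isometry, which is (c).
\end{proof}

\begin{example}\label{ex-count}
Let $\sigma$ be a local homeomorphism of a totally disconnected compact Hausdorff space $Y$, not necessarily surjective. Define $\alpha(f)=f\circ\sigma$ and $L(f)(y)=\sum_{\sigma(x)=y}f(x)$ on $C(Y)$. Then $K_\alpha=C(Y)$, and the $n$th tensor power of $M_L$ is the module of sections of a vector bundle with fibres $\ell^2(\sigma^{-n}(y))$. Bundles over $Y$ are classified by their rank functions. Hence $C(Y)\rtimes_{\alpha,L}\N$ is of Stacey type if and only if there exists $m$ such that
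\[
|\sigma^{-m}(y)|\leq|\sigma^{-(m+1)}(y)|\quad\text{for all $y\in Y$.}
\]
This holds for a constant map on two points, although $L$ is then not surjective. It fails for the map of $\{0,1,2\}$ with $\sigma(0)=1$ and $\sigma(1)=\sigma(2)=0$, for which the counts are $(1,1,1)$ when $m=0$, and then alternate between $(2,1,0)$ and $(1,2,0)$.
\end{example}

After stabilising, the answer depends only on how $X$ acts on the ideals of $A$. Let $I_n$ be the closed span of the inner products on $X^n$, and for an ideal $H$ of $A$ put
\[
X^{-1}(H)=\{a\in A:\langle x,a\cdot y\rangle\in H\text{ for all }x,y\in X\}.
\]
When $X=M_L$, $I_n$ is the closure of $L^n(A)$, and $X^{-1}(H)$ is the largest ideal which $L$ maps into $H$. We say that a sequence $(H_n)_{n\geq0}$ of ideals is \emph{$J$-saturated} if
\[
I_{n+1}\subset H_n\quad\text{and}\quad J\cap X^{-1}(H_{n+1})\subset H_n\quad\text{for all $n\geq0$.}
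\]

\begin{thm}\label{thm-stable}
Let $X$ be an essential correspondence over a $\sigma$-unital algebra $A$, and let $D=\OO(J,X)$. The following are equivalent:
\begin{enumerate}
\item $(D\otimes\K,\gamma\otimes\id)$ is of Stacey type;
\item $D_1^*D_1=D_0$;
\item every $J$-saturated sequence has $H_0=A$.
\end{enumerate}
If $A$ is stable, then they hold if and only if $D$ is of Stacey type.
\end{thm}

\begin{proof}
If $V$ is an isometry of degree one, then each positive $c$ in the core equals $(Vc^{1/2})^*(Vc^{1/2})$. So (b) holds whenever $D$ or $D\otimes\K$ is of Stacey type.

Suppose that (b) holds. Then $D_1$ is a full Hilbert module over the $\sigma$-unital algebra $D_0$, so by \cite[Lemma~7.3]{Lan} there are $x_i\in D_1$ such that $\sum_ix_i^*x_i=1$ strictly. If $A$ is stable, then $M(D)$ contains gauge-invariant isometries $s_i$ with $\sum_is_is_i^*=1$ strictly. The sums $V_{m,n}=\sum_{i=m}^ns_ix_i$ satisfy
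\[
V_{m,n}^*V_{m,n}=\sum_{i=m}^nx_i^*x_i\leq1\quad\text{and}\quad V_{m,n}=\Big(\sum_{i=m}^ns_is_i^*\Big)V_{m,n}.
\]
Hence $\sum_is_ix_i$ converges strictly to an isometry of degree one. For general $A$, the same argument applies in $M(D\otimes\K)$ to $\sum_ix_i\otimes s_i$ with $s_i\in M(\K)$. It remains to show that (b) and (c) are equivalent.

Assume (c), and set $H_n=k_A^{-1}(D_{n+1}^*D_{n+1})$. This is an ideal containing $I_{n+1}$. Let $a\in J\cap X^{-1}(H_{n+1})$. Multiplying $\phi(a)$ on both sides by an approximate identity of finite-rank operators shows that $k_A(a)=(k_X,k_A)^{(1)}(\phi(a))$ is a limit of sums of elements
\[
k_X(x)k_A(\langle y,a\cdot y'\rangle)k_X(x')^*\in D_1D_{n+2}^*D_{n+2}D_1^*\subset D_{n+1}^*D_{n+1}.
\]
So $(H_n)$ is $J$-saturated, and $H_0=A$. The ideal $D_1^*D_1$ of $D_0$ therefore contains an approximate identity for $D_0$, and (b) follows.

Now assume (b), and let $(H_n)$ be $J$-saturated. Consider the closed ideals
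\[
N_n=\{c\in\LL(X^n):\langle x,cy\rangle\in H_n\text{ for all }x,y\in X^n\}.
\]
If $c\in\K(X^nJ)$ and $c\otimes1\in N_{n+1}$, then each $\langle x,cy\rangle$ lies in $J\cap X^{-1}(H_{n+1})$, and hence $c\in N_n$. In other words, the kernel of the homomorphism $c\mapsto(c+\K(X^nJ),\,c\otimes1+N_{n+1})$ is contained in $N_n$. Thus
\begin{equation}\label{eq-dist}
\dist(c,N_n)\leq\max\big\{\dist(c,\K(X^nJ)),\ \dist(c\otimes1,N_{n+1})\big\}
\end{equation}
for all $c\in\LL(X^n)$.

Fix $a\in A$ and $\epsilon>0$. By (b) there is a finite sum $b$ of products $R^*S$ of tame shifts such that $c=j_A(a)-b$ is at distance less than $\epsilon$ from $\K(\FF J)$. The components $c_n\in\LL(X^n)$ of $c$ then satisfy $\dist(c_n,\K(X^nJ))<\epsilon$ for all $n$, and $\|c_n\|<\epsilon$ for large $n$. Since $I_{n+1}\subset H_n$, every product $R^*S$ with $R,S\in\LL(X^n,X^{n+1})$ lies in $N_n$. Hence $b_0\in N_0$, and $c_{n+1}-c_n\otimes1=b_n\otimes1-b_{n+1}\in N_{n+1}$. Now \eqref{eq-dist} gives
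\[
\dist(c_n,N_n)\leq\max\{\epsilon,\dist(c_{n+1},N_{n+1})\},
\]
and a downward induction gives $\dist(a,N_0)=\dist(c_0,N_0)\leq\epsilon$. Thus $a\in N_0$, which implies $a\in H_0$.
\end{proof}

\begin{remark}
Condition (b) is one of the two conditions which make up saturation of the gauge action. Saturation was characterised for the Cuntz-Pimsner algebras of correspondences over unital algebras by Chirvasitu \cite{Ch}, who also uses the ideals $I_n$, and its algebraic analogue for graphs was characterised in \cite{CHR}. Every full correspondence satisfies (c), and that case is close to \cite[\S2]{MuS}. The three-point system in Example~\ref{ex-count} satisfies (c), because $I_2=I_1$ and $X^{-1}(I_1)=A=J$. So the criteria in Theorems~\ref{thm-fixedJ} and~\ref{thm-stable} are really different.
\end{remark}

\section{Crossed products by semigroups}\label{sec-monoid}

Let $P$ be a monoid with identity $e$, and let $X=\{X_p:p\in P\}$ be a product system of essential correspondences over $A=X_e$, as in \cite{F}. Its Toeplitz algebra $\TT(X)$ is generated by a universal representation $\{j_p\}$. For a quotient $Q:\TT(X)\to D$ we write $k_p=Q\circ j_p$, and note that $k_e$ is nondegenerate. The \emph{inner core} of $D$ is the smallest $C^*$-subalgebra $B$ which contains $k_e(A)$ and satisfies
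\begin{equation}\label{eq-inner}
k_p(X_p)Bk_p(X_p)^*\subset B\quad\text{and}\quad k_p(X_p)^*Bk_p(X_p)\subset B\quad\text{for $p\in P$.}
\end{equation}
It is the image of the inner core of $\TT(X)$. We call $D$ \emph{admissible} if $\ker Q$ is generated by a subset of the inner core of $\TT(X)$. Since that algebra contains each $j_p(x)j_p(y)^*$, the relative Cuntz-Pimsner algebras of \cite{Lar} and the Nica-covariant algebras of \cite{F,SY} are admissible.

A \emph{unit} for $X$ is a family of unit vectors $u_p$ for the $X_p$ such that $u_e=\id$ and
\begin{equation}\label{eq-unit}
(a\cdot u_p)\,u_r(b)=a\cdot u_{pr}(b)\quad\text{for $a,b\in A$ and $p,r\in P$.}
\end{equation}
For unital $A$ these are the unital units familiar from dilation theory \cite{BS}.

\begin{thm}\label{thm-monoid}
Let $D$ be an admissible quotient of $\TT(X)$ with inner core $B$. Suppose that either
\begin{enumerate}
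\item $X$ has a unit; or
\item $P$ is countable and left cancellative, $A$ is $\sigma$-unital and stable, and each $X_p$ is full.
\end{enumerate}
Then there is a representation $V$ of $P$ by isometries in $M(D)$ such that each $\beta_p:=\Ad V_p|_B$ is a corner endomorphism, and $\id\times V$ is an isomorphism of $B\times_\beta P$ onto $D$.
\end{thm}

In both cases the $X_p$ are full. We will work with the closed subspaces $S_p:=Bk_p(X_p)$, which contain $k_p(X_p)$.

\begin{lemma}\label{lem-slices}
If each $X_p$ is full, then
\[
S_e=B,\quad BS_p=S_p=S_pB,\quad S_p^*S_p=B,\quad S_pS_p^*\subset B,\quad S_pS_r=S_{pr}.
\]
\end{lemma}

\begin{proof}
For $b\in B$ and $x,y,z\in X_p$ we have $k_p(x)b\,k_e(\langle y,z\rangle)=(k_p(x)bk_p(y)^*)k_p(z)\in S_p$. Since $X_p$ is full and $k_e$ is nondegenerate, this gives $k_p(X_p)B\subset S_p$. Hence $S_pB=S_p$, and $S_pS_r=S_pk_r(X_r)=S_{pr}$. By \eqref{eq-inner}, $S_pS_p^*$ and $S_p^*S_p$ are ideals in $B$, and the second contains $k_e(A)$, so it is all of $B$.
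\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-monoid}]
We first find a representation $V$ of $P$ by isometries such that
\begin{equation}\label{eq-VS}
V_pB\subset S_p\quad\text{and}\quad BV_p\subset S_p.
\end{equation}
In case (a), Lemma~\ref{lem-V} gives isometries $V_p$ with $V_pk_e(A)$ and $k_e(A)V_p$ contained in $k_p(X_p)$, and \eqref{eq-VS} follows. Equation~\eqref{eq-unit} says that $k_e(a)V_pV_rk_e(b)=k_e(a)V_{pr}k_e(b)$, so $V$ is a representation.

In case (b), consider the Hilbert $B$-module $\EE=\bigoplus_{(p,n)\in P\times\N}S_p^*$. The algebra $\K(S_p^*)\cong S_p^*S_p=B$ is $\sigma$-unital, so $\EE$ is countably generated \cite[Proposition~6.7]{Lan}, and the summands with $p=e$ form a copy of $\ell^2(B)$. Kasparov's stabilisation theorem \cite[Theorem~6.2]{Lan} gives $\EE\cong\ell^2(B)$. Since $A$ is stable and nondegenerate in $B$, we also have $\ell^2(B)\cong B$. Multiplication identifies $S_p^*\otimes_BD$ with $D$, so tensoring with $D$ gives a unitary of Hilbert $D$-modules from $\bigoplus_{(p,n)}D$ onto $D$ which carries the subspace $\EE$ onto $B$. Let $V_r\in M(D)$ correspond to the isometry which moves the $(p,n)$ summand to the $(rp,n)$ summand. Then $V$ is a representation of $P$. From $S_p^*=S_{rp}^*S_r$ we obtain $V_rB\subset BS_r=S_r$, and from $S_{rp}^*=S_p^*S_r^*$ we obtain $V_r^*B\subset S_r^*$. This gives \eqref{eq-VS}.

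By \eqref{eq-VS} and Lemma~\ref{lem-slices}, the spaces $V_pBV_p^*$, $V_p^*BV_p$ and $S_pV_p^*$ all lie in $B$. As in Proposition~\ref{prop-recog}, it follows that $\beta_p$ is a corner endomorphism and that $(\id,V)$ is Stacey covariant. Since $s=(sV_p^*)V_p$ for $s\in S_p$, the products $bV_p$ generate $D$.

It remains to check the universal property. Let $(\pi,W)$ be a Stacey-covariant representation of $(B,\beta)$. Applying covariance to an approximate identity gives $\pi(bV_pV_p^*)=\pi(b)W_pW_p^*$ for $b\in B$. Define $\Psi_p(s)=\pi(sV_p^*)W_p$ for $s\in S_p$, so that $\Psi_e=\pi$. For $s,s'\in S_p$ and $t\in S_r$ we have
\begin{align*}
\Psi_p(s)\Psi_r(t)&=\pi\big(sV_p^*\beta_p(tV_r^*)\big)W_pW_r=\Psi_{pr}(st),\\
\Psi_p(s)^*\Psi_p(s')&=W_p^*\pi(\beta_p(s^*s'))W_p=\pi(s^*s'),\\
\Psi_p(s)\Psi_p(s')^*&=\pi(sV_p^*)W_pW_p^*\pi(V_ps'^*)=\pi(ss'^*).
\end{align*}
The first two identities show that $\{\Psi_p\circ k_p\}$ is a representation of $X$, so there is a homomorphism $\rho$ on $\TT(X)$ such that $\rho\circ j_p=\Psi_p\circ k_p$. The elements of the inner core of $\TT(X)$ on which $\rho$ agrees with $\pi\circ Q$ form a $C^*$-subalgebra containing $j_e(A)$. The three identities show that this subalgebra satisfies \eqref{eq-inner}, so it is the whole inner core. Since $D$ is admissible, $\rho$ factors through a homomorphism $\rho'$ on $D$, and $\rho'|_B=\pi$. Then $\rho'|_{S_p}=\Psi_p$, and hence $\rho'(bV_p)=\pi(bV_pV_p^*)W_p=\pi(b)W_p$, as required.
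\end{proof}

\subsection*{The inner core and the core}
Now suppose that $P$ is a submonoid of a group $G$. We give $k_p(x)$ degree $p$ and $k_p(x)^*$ degree $p^{-1}$, and write $D_g$ for the closed span of the products of degree $g$. The \emph{core} of $D$ is $D_e$. It contains the inner core, and the isometries in \eqref{eq-VS} satisfy $V_pB\subset D_p$.

A set on which $P$ acts is \emph{connected} if it is not the disjoint union of two nonempty invariant subsets. Equivalently, any two points are joined by a finite chain in which each step has the form $y\mapsto py$ or $py\mapsto y$. We let $P$ act on $G$ by left multiplication.

\begin{defn}
We say that $P$ is \emph{unicoherent} in $G$ if the intersection of any two connected $P$-invariant subsets of $G$ is connected (possibly empty).
\end{defn}

\begin{thm}\label{thm-core}
Let $P$ be a submonoid of a group $G$.
\begin{enumerate}
\item If $P$ is unicoherent and each $X_p$ is full, then the inner core of every quotient $D$ of $\TT(X)$ is its core.
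\item If $P$ is not unicoherent, then the Toeplitz algebra $D$ of the trivial product system $X_p=\C$ is not a Stacey crossed product of its core. More precisely, there is no representation $V$ of $P$ by isometries $V_p\in D_p$ such that $\id\times V:D_e\times_{\Ad V}P\to D$ is an isomorphism.
\end{enumerate}
\end{thm}

The proof of (a) uses the slices of \cite{E3}, and is modelled on the criterion for an inverse monoid to be $E$-unitary in terms of its Sch\"utzenberger graphs \cite{Ste}.

\begin{proof}
(a) Let $\mathcal S$ be the set of closed subspaces $N$ of $D$ such that $BN$ and $NB$ lie in $N$, and $N^*N$ and $NN^*$ lie in $B$. It is closed under products and adjoints, and contains the $S_p$. For $N\in\mathcal S$ we have $NN^*N=N=BN$, and $N^*N$ and $NN^*$ are ideals in $B$. Since $S_p^*S_p=B$, the formula $p\cdot(N,g)=(S_pN,pg)$ defines an action of $P$ on $\mathcal S\times G$ by injections.

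Each product of degree $e$ lies in a space $N_n$, where $N_0=B$ and $g_0=e$, each pair $(N_i,g_i)$ has the form $(S_pN_{i-1},pg_{i-1})$ or $(S_p^*N_{i-1},p^{-1}g_{i-1})$, and $g_n=e$. Put $I=N_n^*N_n$ and $y_i=(N_iI,g_i)$, and observe that $I\subset N_i^*N_i$ for all $i$. For a step of the first kind, $y_i=p\cdot y_{i-1}$. For a step of the second kind, the ideals $S_pS_p^*$ and $N_{i-1}N_{i-1}^*$ commute, so
\[
S_pN_iI=(S_pS_p^*)(N_{i-1}N_{i-1}^*)N_{i-1}I=N_{i-1}(N_i^*N_i)I=N_{i-1}I,
\]
and $y_{i-1}=p\cdot y_i$. Thus $y_0=(I,e)$ and $y_n=(N_n,e)$ lie in the same connected component. By Lemma~\ref{lem-inj} below, the projection onto $G$ is injective on that component. Hence $N_n=I\subset B$.

(b) Choose connected invariant sets $\omega_1,\omega_2\subset G$ whose intersection is the disjoint union of nonempty invariant sets $Z_+$ and $Z_-$, and put $\omega=\omega_1\cup\omega_2$. The algebra $D$ is universal for the representation $v_p=j_p(1)$ of $P$ by isometries. So it has a representation $\sigma$ on $\ell^2(\omega)$ with $\sigma(v_p)\delta_g=\delta_{pg}$, and $\sigma(D_h)$ maps $\delta_g$ into $\C\delta_{hg}$.

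Let $f$ be $-1$ on $Z_-$ and $1$ elsewhere, and define
\[
\epsilon(p,g)=\begin{cases}1&\text{if $g\in\omega_1$,}\\ f(pg)f(g)&\text{if $g\in\omega_2$.}\end{cases}
\]
The two formulas agree on $Z_+\cup Z_-$, and $\epsilon(pr,g)=\epsilon(p,rg)\epsilon(r,g)$. Let $U_p$ be the diagonal unitary $\delta_g\mapsto\epsilon(p,g)\delta_g$.

Suppose that $V$ is as in the statement. Then $W_p=\sigma(V_p)U_p$ is a representation of $P$ by isometries. Since $\sigma(D_e)$ consists of diagonal operators, $(\sigma|_{D_e},W)$ is Stacey covariant. So there is a representation $\rho$ of $D$ which agrees with $\sigma$ on $D_e$ and sends $V_p$ to $W_p$. It satisfies $\rho(v_p)=\sigma(v_pV_p^*)W_p=\sigma(v_p)U_p$.

Now join a point $z_+\in Z_+$ to a point $z_-\in Z_-$ by a chain in $\omega_1$, and return to $z_+$ by a chain in $\omega_2$. The corresponding product $w$ of elements $v_p$ and $v_p^*$ has degree $e$, and $\sigma(w)\delta_{z_+}=\delta_{z_+}$. But $\rho(w)\delta_{z_+}=f(z_-)f(z_+)\delta_{z_+}=-\delta_{z_+}$, which is a contradiction.
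\end{proof}

A \emph{normalised Exel system over $P$} is a family of normalised Exel systems $(A,\alpha_p,L_p)$ such that $\alpha_e=L_e=\id$, $\alpha_{pr}=\alpha_p\circ\alpha_r$ and $L_{pr}=L_r\circ L_p$. As in \cite{Lar}, the $M_{L_p}$ form a product system in which $q_p(a)q_r(b)=q_{pr}(a\alpha_p(b))$. The proof of Theorem~\ref{thm-Exel} gives unit vectors $u_p(a)=q_p(\alpha_p(a))$ with $a\cdot u_p=q_p(a)$, and these satisfy \eqref{eq-unit}. The trivial product system arises from $A=\C$. So we have the following.

\begin{cor}\label{cor-monoid}
For every monoid $P$, each relative Cuntz-Pimsner algebra of a normalised Exel system over $P$ is a Stacey crossed product by an action of $P$ by corner endomorphisms. If $P$ is a submonoid of a group $G$, then all these algebras are Stacey crossed products of their cores if and only if $P$ is unicoherent in $G$.
\end{cor}

\begin{remark}
Larsen's crossed products by abelian semigroups are among these algebras, and she proved that they are Stacey crossed products of $A$ itself when the $\alpha_p$ are corner endomorphisms with their canonical transfer operators \cite[\S3]{Lar}. When $(G,P)$ is quasi-lattice ordered and $X$ is compactly aligned, the core of a Nica-covariant quotient is densely spanned by the elements $k_p(x)k_p(y)^*$ \cite[\S5]{F}. It then equals the inner core whether or not $P$ is unicoherent.
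\end{remark}

\section{Graph algebras as crossed products}\label{sec-graphs}

Let $E=(E^0,E^1,r,s)$ be a countable directed graph, with the conventions of \cite{R}; in particular, a sink emits no edges and a source receives none. The graph correspondence $X$ over $c_0(E^0)$ is the $c_0$-direct sum of the spaces $X\cdot\delta_v=\ell^2(s^{-1}(v))$, and $\delta_w$ acts on the left by restricting functions to $r^{-1}(w)$. The graph algebra $C^*(E)=C^*(t_e,p_v)$ is $\OO(J,X)$ for the ideal $J$ generated by the $\delta_v$ with $0<|r^{-1}(v)|<\infty$. We write $E^nv$ for the set of paths of length $n$ with source $v$.

\begin{prop}\label{prop-graph}
\textup{(a)} The algebras $\OO(J,X)$ are all of Stacey type if and only if $E$ has no sinks and, for each finite $F\subset E^0$, only finitely many vertices $v$ satisfy $r(s^{-1}(v))\subset F$.

\textup{(b)} If $E$ is finite, then $C^*(E)$ is of Stacey type if and only if there exists $m$ such that $|E^mv|\leq|E^{m+1}v|$ for every vertex $v$, and $|E^nv|\leq|E^{n+1}v|$ for every source $v$ and every $n<m$.
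\end{prop}

\begin{proof}
A unit vector for $X$ amounts to a family of vectors $\xi_v\in\ell^2(s^{-1}(v))$ of norm one such that $v\mapsto\|\delta_w\cdot\xi_v\|$ vanishes at infinity for each $w$. If there is such a family, then there are no sinks. If moreover $r(s^{-1}(v))\subset F$, then $\sum_{w\in F}\|\delta_w\cdot\xi_v\|^2=1$, which is possible for only finitely many $v$.

Conversely, assume the conditions in (a), and list the vertices as $w_1,w_2,\dots$. Let $m_i=\sup\{j:w_j\in r(s^{-1}(w_i))\}$, which may be infinite. Choose an edge $e_i$ with source $w_i$ and range $w_j$ for some $j\geq\min(m_i,i)$. For each $N$, only finitely many $i$ have $m_i\leq N$, so $i\mapsto r(e_i)$ is finite-to-one. Thus $\xi_{w_i}=\delta_{e_i}$ defines a unit vector, and (a) follows from Theorem~\ref{thm-unit}.

When $E$ is finite, all the operators in Theorem~\ref{thm-fixedJ}(b) are compact, and $X^n\cdot\delta_v=\ell^2(E^nv)$. The condition $T_n^*T_n-1\in\K(X^nJ)$ says that $T_n$ is isometric on $\ell^2(E^nv)$ for each source $v$. This gives (b).
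\end{proof}

The conditions in (a) hold for every graph with no sinks which is row-finite or has finitely many vertices, and the isometry in $M(C^*(E))$ is then $\sum_it_{e_i}$. So column-finiteness, which is suggested in \cite[\S9]{aHR1} as a likely necessary hypothesis, is not needed for a Stacey decomposition. Nor is it enough.

\begin{example}
Let $E$ have vertices $w,v_1,v_2,\dots$, one loop at $w$, and one edge $e_i$ from each $v_i$ to $w$. Then $E$ is column-finite with no sinks. Since $v_i$ is a source, $C^*(E)_1p_{v_i}=\C t_{e_i}$. An isometry $V$ of degree one would therefore satisfy $\|p_wVp_{v_i}\|=1$ for all $i$. But $p_wV$ belongs to $C^*(E)$ and $p_{v_i}\to0$ strictly, so $C^*(E)$ is not of Stacey type.

Thus \cite[Theorem~9.3]{aHR1} needs an additional hypothesis. The series used there does converge strictly when $E$ is row-finite. Related conditions on weighted graphs are studied in \cite[\S5]{K2}; the point of our example is that no other choice of isometry will do.
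\end{example}

\appendix

\section{Unicoherent monoids}

Let $P$ be a submonoid of a group $G$.

\begin{lemma}\label{lem-inj}
The monoid $P$ is unicoherent if and only if, whenever $P$ acts by injections on a connected set $Y$, every equivariant map $d:Y\to G$ is injective.
\end{lemma}

\begin{proof}
Suppose that $P$ is unicoherent. Let $y_0,\dots,y_n$ be a chain in $Y$, and put $Y_i=Py_0\cup\dots\cup Py_i$. It suffices to show that $d$ is injective on each $Y_i$. It is injective on each $Py$, because $d(py)=pd(y)$. Suppose that it is injective on $Y_i$. The sets $Y_i$ and $Py_{i+1}$ are connected, so $Z=d(Y_i)\cap d(Py_{i+1})$ is connected. Each $z\in Z$ has a unique preimage $z'$ in $Y_i$ and a unique preimage $z''$ in $Py_{i+1}$. Since $P$ acts by injections, both $\{z:z'=z''\}$ and $\{z:z'\neq z''\}$ are invariant. The first set is nonempty because $Py_{i+1}$ meets $Y_i$. So the second is empty, and $d$ is injective on $Y_{i+1}$.

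If $P$ is not unicoherent, take $\omega_1$, $\omega_2$ and $Z_\pm$ as in the proof of Theorem~\ref{thm-core}(b). Form $Y$ from the disjoint union of $\omega_1$ and $\omega_2$ by identifying the two copies of $Z_+$. Then $Y$ is connected, and $P$ acts by injections because $Z_-$ is invariant. The natural map $Y\to G$ is two-to-one over $Z_-$.
\end{proof}

Recall that $P$ is \emph{left Ore} if $Pp\cap Pr\neq\emptyset$ for all $p,r\in P$, as happens when $P$ is commutative. For a finite simple graph $\Gamma$, the right-angled Artin group $G_\Gamma$ is generated by the vertices, subject to the relations that adjacent vertices commute. We write $P_\Gamma$ for the submonoid generated by the vertices. The graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{prop}\label{prop-chordal}
Every left Ore submonoid of a group is unicoherent. The monoid $P_\Gamma$ is unicoherent in $G_\Gamma$ if and only if $\Gamma$ is chordal.
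\end{prop}

\begin{proof}
If $P$ is left Ore, then $H=P^{-1}P$ is a subgroup. An invariant set is connected exactly when it lies in a single coset $Hg$, and this property passes to intersections.

Write $P=P_\Gamma$ and $G=G_\Gamma$, and suppose that $a_1,\dots,a_n$ is an induced cycle with $n\geq4$. If $a$ and $b$ are adjacent, then $ab\in Pa\cap Pb$. If they are distinct and not adjacent, then $Pa\cap Pb=\emptyset$, as we see by mapping $G$ onto the free group on $a$ and $b$. Hence
\[
\omega_1=Pa_1\cup Pa_2\cup Pa_3\quad\text{and}\quad\omega_2=Pa_3\cup\dots\cup Pa_n\cup Pa_1
\]
are connected, and their intersection is the disjoint union of $Pa_1$ and $Pa_3$. So $P$ is not unicoherent.

For chordal $\Gamma$ we use induction on the number of vertices, the case of one vertex being covered by the first assertion. By a theorem of Dirac \cite{Dir}, there is a vertex $a$ whose neighbours form a complete subgraph $K$. Let $P_1\subset G_1$ be the monoid and group of $\Gamma\setminus\{a\}$, and $P_2\subset G_2$ those of $K\cup\{a\}$. Then $G=G_1*_{G_K}G_2$. The monoid $P_1$ is unicoherent by the inductive hypothesis, and $P_2$ is unicoherent because it is commutative.

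Let $d:Y\to G$ be as in Lemma~\ref{lem-inj}. Each $P_i$-component of $Y$ is mapped into a coset $G_ig$, so by that lemma $d$ is injective on it. Suppose that $d(y)=d(y')$. Choose $y=y_0,\dots,y_m=y'$, with $m$ as small as possible, such that each pair $y_{j-1},y_j$ lies in a $P_1$-component or a $P_2$-component. If $m\leq1$, then $y=y'$.

If $m\geq2$, then the two kinds of component alternate. So the elements $g_j=d(y_j)d(y_{j-1})^{-1}$ lie alternately in $G_1$ and $G_2$, and $g_m\cdots g_1=e$. The normal form theorem for amalgamated products \cite[Theorem~IV.2.6]{LS} implies that some $g_j$ lies in $G_K$, say $g_j=p^{-1}r$ with $p,r\in P_K$. Then $py_j$ and $ry_{j-1}$ lie in the component containing $y_{j-1}$ and $y_j$, and have the same image under $d$, so they are equal. Thus $y_{j-1}$ and $y_j$ lie in a common $P_i$-component for both values of $i$, which contradicts the minimality of $m$. So $d$ is injective, and $P$ is unicoherent.
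\end{proof}

In particular, Toeplitz algebras of normalised Exel systems over $\N^k$ and over finitely generated free monoids are always Stacey crossed products of their cores, but this fails for the product of two free monoids on two generators.

\begin{thebibliography}{99}

\bibitem{ALNR} S. Adji, M. Laca, M. Nilsen and I. Raeburn, \emph{Crossed products by semigroups of endomorphisms and the Toeplitz algebras of ordered groups}, Proc. Amer. Math. Soc. \textbf{122} (1994), 1133--1141.

\bibitem{BS} B.V.R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.

\bibitem{BR} N. Brownlowe and I. Raeburn, \emph{Exel's crossed product and relative Cuntz-Pimsner algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 497--508.

\bibitem{BRV} N. Brownlowe, I. Raeburn and S.T. Vittadello, \emph{Exel's crossed product for non-unital $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 423--444.

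\bibitem{Ch} A. Chirvasitu, \emph{Gauge freeness for Cuntz-Pimsner algebras}, arXiv:1805.12318.

\bibitem{CHR} L.O. Clark, R. Hazrat and S.W. Rigby, \emph{Strongly graded groupoids and strongly graded Steinberg algebras}, J. Algebra \textbf{530} (2019), 34--68.

\bibitem{C} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{Dir} G.A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{E} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1733--1750.

\bibitem{E2} R. Exel, \emph{Crossed-products by finite index endomorphisms and KMS states}, J. Funct. Anal. \textbf{199} (2003), 153--188.

\bibitem{E3} R. Exel, \emph{Noncommutative Cartan subalgebras of $C^*$-algebras}, New York J. Math. \textbf{17} (2011), 331--382.

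\bibitem{F} N.J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{FMR} N.J. Fowler, P.S. Muhly and I. Raeburn, \emph{Representations of Cuntz-Pimsner algebras}, Indiana Univ. Math. J. \textbf{52} (2003), 569--605.

\bibitem{FR} N.J. Fowler and I. Raeburn, \emph{The Toeplitz algebra of a Hilbert bimodule}, Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem{aHR1} A. an Huef and I. Raeburn, \emph{Exel and Stacey crossed products, and Cuntz-Pimsner algebras}, arXiv:1107.1019.

\bibitem{aHR2} A. an Huef and I. Raeburn, \emph{Stacey crossed products associated to Exel systems}, Integral Equations Operator Theory \textbf{72} (2012), 537--561; arXiv:1111.0381.

\bibitem{K1} B.K. Kwa\'sniewski, \emph{Crossed products for interactions and graph algebras}, Integral Equations Operator Theory \textbf{80} (2014), 415--451; arXiv:1301.5125.

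\bibitem{K2} B.K. Kwa\'sniewski, \emph{Exel's crossed product and crossed products by completely positive maps}, Houston J. Math. \textbf{43} (2017), 509--567; arXiv:1404.4929.

\bibitem{Lan} E.C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Series, vol.~210, Cambridge Univ. Press, 1995.

\bibitem{Lar} N.S. Larsen, \emph{Crossed products by abelian semigroups via transfer operators}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1147--1164; arXiv:math/0502307.

\bibitem{LS} R.C. Lyndon and P.E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MS} P.S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MuS} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

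\bibitem{P} W.L. Paschke, \emph{The crossed product of a $C^*$-algebra by an endomorphism}, Proc. Amer. Math. Soc. \textbf{80} (1980), 113--118.

\bibitem{Pim} M.V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. \textbf{12} (1997), 189--212.

\bibitem{R} I. Raeburn, \emph{Graph algebras}, CBMS Regional Conference Series in Math., vol.~103, Amer. Math. Soc., 2005.

\bibitem{SY} A. Sims and T. Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\bibitem{S} P.J. Stacey, \emph{Crossed products of $C^*$-algebras by $*$-endomorphisms}, J. Austral. Math. Soc. Ser. A \textbf{54} (1993), 204--212.

\bibitem{Ste} J.B. Stephen, \emph{Presentations of inverse monoids}, J. Pure Appl. Algebra \textbf{63} (1990), 81--112.

\end{thebibliography}

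\end{document}
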